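\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\newcommand\RR{\mathbf{R}}
\newcommand\ZZ{\mathbf{Z}}
\newcommand\Lie{\mathfrak}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{A topological proof that simple linear group orbits are Bohr dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the Howe--Ziegler theorem on the Bohr density of orbits from the compactness of the Bohr group and the derivative of the matrix exponential. The argument applies to all unbounded orbits of connected irreducible linear groups.
\end{abstract}

\section{Introduction}

Let $V$ be a finite-dimensional real vector space with dual $V^*$. The characters of the additive group $V^*$, continuous or not, form under pointwise convergence a compact Hausdorff abelian group $bV$, the \emph{Bohr compactification} of $V$. We write it additively, and need only two further facts about it. First, $v\mapsto \mathrm e^{\mathrm i\langle\cdot,v\rangle}$ is a continuous injective morphism
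\[
   V\hookrightarrow bV
\]
with dense image \cite[\S1.8]{Rudin}. Secondly, every $g\in\mathrm{GL}(V)$ extends to a continuous automorphism of $bV$, namely $\omega\mapsto\omega\circ{}^{t}g$.

Katznelson \cite{Katznelson} found that sparse sets of integers can have large closures in the Bohr compactification of $\ZZ$. In vector spaces, Ziegler showed that the image of a polynomial map is Bohr dense in its affine hull \cite{Ziegler93}, and he conjectured in \cite{Ziegler96} the following statement, which he later proved with Howe \cite{HZ}. As usual, \emph{simple} means connected with simple Lie algebra (see Remark~\ref{Connected}).

\begin{theo}[Howe--Ziegler]
   \label{SimpleThm}
   Suppose that a noncompact simple real Lie group $G$ acts linearly, irreducibly and nontrivially on $V$. Then $Gv$ is dense in $bV$ for each $v\ne0$ in $V$.
\end{theo}

The proof in \cite{HZ} constructs measures on the orbit whose Fourier transforms tend to that of Haar measure on $bV$. It relies on the $KAK$ decomposition, on weights and the Weyl group, and on van der Corput's estimate for oscillatory integrals. Another possible route is to generate $G$ by unipotent subgroups and invoke a theorem on polynomial maps such as that of \cite{Ziegler93}; compare Bulinski and Fish \cite{BF} for subgroups of $\mathrm{GL}_d(\ZZ)$.

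The proof below uses no measures, Fourier analysis or equidistribution theorem, and no decomposition or special elements of $G$. We take a largest subspace of $V$ having a translate inside the orbit closure, and check that it is nonzero and invariant. Simplicity serves only to make the orbit unbounded, so we actually obtain more:

\begin{theo}
   \label{GeneralThm}
   Suppose that a connected Lie group $G$ acts linearly and irreducibly on $V$. Then each unbounded orbit is dense in $bV$.
\end{theo}

Both theorems are proved in \S3, after two lemmas in \S2. The underlying device, which is to extract translations in the limit from group elements close to the identity, is borrowed from homogeneous dynamics; see Margulis \cite{Margulis} and Shah \cite{Shah}. It also resembles the way Peterzil and Steinhorn \cite{PSte} attach a subgroup to an unbounded curve, and the description by Peterzil and Starchenko \cite{PSta} of closures in tori by means of asymptotic affine subspaces.

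\section{Two lemmas}

The first lemma is standard, and a form of it is also used in \cite[\S3]{HZ}. We deduce it from Weyl's theorem that a connected Lie group with negative definite Killing form is compact \cite[Ch.~II, Prop.~6.6 and Thm~6.9]{Helgason}.

\begin{lemm}
   \label{Unbounded}
   Under the hypotheses of Theorem \ref{SimpleThm}, every nonzero orbit is unbounded.
\end{lemm}

\begin{proof}
   By irreducibility a nonzero orbit contains a basis of $V$. So if it is bounded, then so is the image of $G$ in $\End(V)$. The Lie algebra $\Lie g$ is simple and acts nontrivially, hence embeds in $\End(V)$. For $Y,Z\in\Lie g$ it follows that $\mathrm e^{t\ad Z}Y=\mathrm e^{tZ}Y\mathrm e^{-tZ}$ is bounded in $t\in\RR$. Thus $\ad Z$ has purely imaginary eigenvalues, and $\tr((\ad Z)^2)\leqslant0$. The Killing form, being nondegenerate, is then negative definite, and $G$ is compact, contrary to assumption.
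\end{proof}

To avoid passing to subnets, we fix once and for all a nonprincipal ultrafilter on the positive integers. As $bV$ is compact Hausdorff, \emph{every} sequence $\omega_n$ in $bV$ has a unique limit along it, denoted $\Lim\omega_n$. This limit is additive in the sequence, and belongs to any closed set containing all the $\omega_n$. It is the ordinary limit when the sequence lies in $V$ and converges in norm, because $V\hookrightarrow bV$ is continuous.

\begin{lemm}
   \label{Shift}
   Let $v_n\in V$ and $0<r_n\to\infty$ be such that $v_n/r_n\to w$ in norm. Then for every $Z\in\End(V)$,
   \[
      \Lim\, \exp(Z/r_n)v_n=(\Lim v_n)+Zw.
   \]
\end{lemm}

\begin{proof}
   The operators $A_n=r_n(\exp(Z/r_n)-1)$ tend to $Z$. Therefore the difference $\exp(Z/r_n)v_n-v_n=A_n(v_n/r_n)$ tends to $Zw$ in norm.
\end{proof}

\section{Proof of Theorems \ref{SimpleThm} and \ref{GeneralThm}}

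Lemma \ref{Unbounded} reduces Theorem \ref{SimpleThm} to Theorem \ref{GeneralThm}. So let $Gv$ be an unbounded orbit and $\Omega$ its closure in $bV$. Each element of $G$ acts continuously on $bV$, and hence preserves $\Omega$. Choose a linear subspace $W\subset V$ of the largest possible dimension such that
\[
   \omega+W\subset\Omega\qquad\text{for some }\omega\in bV.
\]

\emph{The subspace $W$ is nonzero.} Take $v_n\in Gv$ with $r_n=\|v_n\|\to\infty$. Passing to a subsequence, we may assume that $v_n/r_n$ tends to a unit vector $w$. There is a $Z\in\Lie g$ with $Zw\ne0$: otherwise the connected group $G$ would fix $w$, hence all of $V$ by irreducibility, and $Gv$ would be a point. For every $t\in\RR$, Lemma \ref{Shift} gives
\[
   (\Lim v_n)+tZw=\Lim\,\exp(tZ/r_n)v_n\in\Omega.
\]
So $\Omega$ contains a translate of the line $\RR Zw$, and $\dim W\geqslant1$.

\medskip
\emph{The subspace $W$ is invariant.} Now let $Z\in\Lie g$ be arbitrary, and put $g_n=\exp(Z/n)$ and $\omega'=\Lim g_n\omega$. For any $x,w\in W$ the points $g_n(\omega+x+nw)$ lie in $\Omega$, hence so does their limit. By Lemma \ref{Shift} with $v_n=x+nw$ and $r_n=n$, this says that
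\begin{equation}
   \label{key}
   \omega'+x+(\Lim nw)+Zw\in\Omega.
   \tag{$*$}
\end{equation}
Keep $w$ fixed. Since $\Omega$ is closed, \eqref{key} remains true for all $x$ in the closure $\overline W$ of $W$ in $bV$. But $\overline W$ is a group containing $\Lim nw$, so we may replace $x$ by $x-\Lim nw$, and get $\omega'+x+Zw\in\Omega$ for all $x\in W$. As $\omega'$ does not depend on $w$, we have shown that
\[
   \omega'+(W+ZW)\subset\Omega.
\]
The maximality of $\dim W$ forces $ZW\subset W$. Thus $W$ is invariant under $\Lie g$, and so under the connected group $G$.

\medskip
By irreducibility, $W=V$. The closed set $\Omega$ therefore contains a translate of a dense subgroup of $bV$, whence $\Omega=bV$. \qed

\begin{rema}
   We did not need $g\omega$ to depend continuously on $g$. The point $\omega'$ may well differ from $\omega$, which is why the definition of $W$ allows all translates.
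\end{rema}

\begin{rema}
   \label{Connected}
   Connectedness is tacit in \cite{HZ}, where it ensures that a nonzero analytic function on $K\times K$ is nonzero almost everywhere, and it cannot be omitted. Indeed, the maps $(x,y)\mapsto(gx,{}^tg^{-1}y)$ with $g\in\mathrm{SL}_3(\RR)$, together with $(x,y)\mapsto(y,x)$, generate an irreducible group on $\RR^3\oplus\RR^3$ with simple Lie algebra. The orbit of $(x,0)$ stays in the union of the two summands, so its image in $\RR^6/\ZZ^6$ is not dense.
\end{rema}

\section{Outlook}

Howe and Ziegler ask in \cite[\S4]{HZ} about extensions to other groups. For irreducible modules $V\ne0$ of connected groups, Theorem \ref{GeneralThm} gives the exact condition: an orbit is Bohr dense if and only if it is unbounded. (On a bounded set, $\cos\langle u,\cdot\rangle$ is positive for small $u\ne0$, whereas it takes the value $-1$ on $V$.) This covers, for example, logarithmic spirals in the plane and the nonzero orbits of $\mathrm{SL}_2(\RR)\times\mathrm{SO}(3)$ in $\RR^2\otimes\RR^3$. On the other hand, our argument does not produce the explicit equidistributing measures that come out of the original proof.

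They also ask whether the action in Theorem \ref{SimpleThm} is minimal on $bV\setminus\{0\}$. Our proof that $W$ is invariant works for any nonempty closed invariant subset of $bV$. Their question is therefore equivalent to asking whether the closure of every nonzero orbit in $bV$ contains a translate of a line of $V$.

\end{document}
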